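\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Relative Error Tensor Low Rank Approximation by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main results of Song, Woodruff and Zhong on
low rank approximation of tensors in Frobenius norm. For a tensor $A$ of
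constant order $q$ and side length at most $n$, they say that the best
rank-$k$ error can be matched up to a factor $1+\epsilon$
\begin{enumerate}
\item by a tensor of rank $O((k/\epsilon)^{q-1})$, found in
$O(\nnz(A))+n\poly(k/\epsilon)$ time;
\item by a tensor of rank $k$, found in an additional $2^{O(k^2/\epsilon)}$
time, subject to the usual provisos on bit length.
\end{enumerate}
The original proof runs a chain of sketched regression problems built from an
unknown optimal solution. We replace the chain by one deterministic inequality:
projecting any rank-$k$ tensor onto the leading $O(k/\epsilon)$ singular
directions of each flattening of $A$ raises its error by a factor of at most
$1+\epsilon$. The running time then follows from a single variance calculation.
The first result is proved from elementary facts alone. The second also calls a
general polynomial optimization routine, as the original does.
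\end{abstract}

\section{Introduction}

A near-optimal rank-$k$ approximation of a matrix can be found in time linear
in its number of nonzero entries, plus lower order terms
\cite{CW13,MM13,NN13}. The corresponding question for a tensor
$A\in\R^{n_1\times\cdots\times n_q}$ asks for a tensor $B$ of low rank with
\begin{equation}\label{eq:goal}
\|A-B\|_F^2\le(1+\epsilon)\OPT,\qquad
\OPT=\inf_{\text{rank-}k\ A'}\|A-A'\|_F^2 .
\end{equation}
Here a tensor is rank-$k$ if it is a sum of at most $k$ outer products
$u_1\otimes\cdots\otimes u_q$.

Two things go wrong when $q\ge3$. The infimum need not be attained
\cite{dSL08}, and tensor rank is NP-hard to compute \cite{Has90}. Song,
Woodruff and Zhong \cite{SWZ19} showed that \eqref{eq:goal} can still be met
efficiently if one allows either a larger output rank or a running time
exponential in $\poly(k/\epsilon)$. Our aim is to prove this with as little
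machinery as possible.

\subsection{Our Results}

Throughout, $q\ge3$ is a constant, $n=\max_i n_i$, $k\ge1$ and
$0<\epsilon<1$. We write $\nnz(A)$ for the number of nonzero entries of $A$.
The first theorem is the bicriteria result \cite[Theorem 1.1]{SWZ19}.

\begin{theorem}[Bicriteria]\label{thm:bi}
There is a randomized algorithm that runs in $O(\nnz(A))+n\poly(k/\epsilon)$
time in the real RAM model and outputs the factors of a tensor $B$ of rank
$O((k/\epsilon)^{q-1})$. With probability at least $9/10$,
$\|A-B\|_F^2\le(1+\epsilon)\OPT$.
\end{theorem}

The original statement allows an arbitrarily small additive error when the
infimum is not attained. None is needed here.

The second theorem is the rank-$k$ result \cite[Theorem 1.2]{SWZ19}. Let
$\OPT_L$ be the least value of
$\|A-\sum_{j=1}^k u_{1j}\otimes\cdots\otimes u_{qj}\|_F^2$ over vectors with
$\|u_{ij}\|_2\le2^L$.

\begin{theorem}[Rank-$k$]\label{thm:k}
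Let $L\ge\log n$, and let the entries of $A$ be $L$-bit fixed-point numbers.
There is a randomized algorithm that runs in
\[
\bigl(\nnz(A)+n\poly(k/\epsilon)+2^{O(k^2/\epsilon)}\bigr)\cdot\wt O(L)
\]
time in the unit cost RAM model with $O(\log n)$-bit words, and outputs the
factors of a rank-$k$ tensor $B$ and a number $Z$. With probability at least
$9/10$,
\[
\|A-B\|_F^2\le(1+\epsilon)\OPT_L+2^{-L}
\qquad\text{and}\qquad
\OPT\le Z\le(1+\epsilon)\OPT .
\]
\end{theorem}

To recover the statement in \cite{SWZ19}, take $L$ to be a large enough
multiple of $n^\delta$. The hypothesis there is that some tensor with factors
of norm $2^{O(n^\delta)}$ is optimal, or within $2^{-\Omega(n^\delta)}$ of
optimal. This gives $\OPT_L=\OPT$ or $\OPT_L\le\OPT+2^{-\Omega(n^\delta)}$,
respectively. Our overhead for bit operations is $\wt O(n^\delta)$. It is
stated as $n^\delta$ in \cite{SWZ19}, where the proof (of Theorem C.2) yields
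$n^{O(\delta)}$. The bound on $Z$ needs no hypothesis on the factors.

\subsection{Our Techniques}

Let $A_{(i)}$ be the flattening of $A$ along mode $i$. Take any rank-$k$ tensor
$B$ and apply an orthogonal projection $P_i$ to its $i$-th mode. By the
Pythagorean and Eckart--Young theorems, the squared distance to $A$ grows by at
most
\[
k\,\|(I-P_i)A_{(i)}\|_2^2 .
\]
The point is that this is a \emph{spectral} norm. If $P_i$ projects onto the top
$r$ left singular vectors of $A_{(i)}$, the loss is
$k\sigma_{r+1}^2(A_{(i)})\le k\OPT/(r-k)$. With $r=O(k/\epsilon)$ we can
therefore project all $q$ modes and lose only $\epsilon\OPT$ in total. The
search is now confined to a product space $\cV$ of side $r$. Every tensor in
$\cV$ has rank at most $r^{q-1}$, and the rank-$k$ tensors in $\cV$ are
described by $qrk$ numbers. These are the two bounds in the theorems.

The rest concerns running time. We use the variance of CountSketch twice. It
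shows first that the singular vectors can be taken from a sketch of $A_{(i)}$.
It shows next that hashing each mode down to $\poly(k/\epsilon)$ coordinates
preserves norms on the span of $\cV$ and $A$, a space of dimension at most
$r^q+1$.

\subsection{Comparison to Earlier Work}

The proof in \cite{SWZ19} fixes an optimal solution and replaces its factors,
one after another, by solutions of sketched regression problems. Each problem
depends on the random solutions of the earlier ones. The analysis imports
subspace embedding and approximate matrix product bounds for a Gaussian matrix
composed with CountSketch, a theorem on sketched multiple regression, and the
affine embedding theorem of \cite{CW13}. One variant uses \textsc{TensorSketch}.
We use none of these. Our inequality holds for all rank-$k$ tensors at once, so
no optimal solution is fixed. Projection also never lengthens a factor, which
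is what the bit model requires. Mahankali, Woodruff and Zhang \cite{MWZ22}
simplified the rank-$k$ algorithms for Tucker and train rank by removing the
polynomial solver. For the notion of rank studied here, their algorithm has
output rank $k^{q-1}$.

The algorithm closest to ours is that of Bhaskara, Charikar and Vijayaraghavan
\cite{BCV14}. As in the higher-order SVD \cite{DDV00}, they keep the top $k$
singular vectors of each flattening separately, and they obtain an
$O(q)$-approximation. Section 1.4 of \cite{SWZ19} attributes this loss to the
use of separately chosen spaces and avoids it by an adaptive argument.
Lemma~\ref{lem:project} shows that it is enough to keep more singular vectors.

Our tools have well-known sources. For matrices, the fact that $O(k/\epsilon)$
singular directions suffice for constrained rank-$k$ problems is due to
\cite{FSS13,CEMMP15}. Lemma~\ref{lem:cs} is the standard second moment argument
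for CountSketch \cite{CCF04,MM13,NN13}. The regularization in
Lemma~\ref{lem:range} is that of \cite{CNW16,CMM17,ACW17}. Chenakkod and
Derezi\'nski \cite{CD26} use it in the same way, together with the power
method, to find a range in spectral norm. Lemma~\ref{lem:top} combines the power
method \cite{HMT11} with the classical bound for pivoted QR (see \cite{GE96}).
Hashing each mode and then solving a small problem is the final step of
\cite{SWZ19}; see also \cite{INRZ21} for modewise embeddings. Our contribution
is the route through Lemma~\ref{lem:project}, which lets these elementary tools
prove both theorems.

\subsection{An Algorithm and a Roadmap}

\begin{algorithm}[ht]
\caption{Reduction to a Small Problem, and Two Ways to Finish}\label{alg}
\begin{algorithmic}[1]
\Procedure{Reduce}{$A,k,\epsilon$} \Comment{Theorem~\ref{thm:reduce}}
\State $\eta\gets1/\lceil8/\epsilon\rceil$ and $r\gets k+17qk/\eta$.
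\State Let $m,t$ be the least powers of two with $m\ge160qr^2$ and
       $t\ge640q^3r^{2q}/\eta^2$.
\For{$i=1\to q$}
\State $Y_i\gets A_{(i)}S_i^\top$, for a fresh CountSketch $S_i$ with $m$ rows.
\State $V_i\gets$ a leading basis of $Y_i$ with at most $r$ columns.
       \Comment{Lemma~\ref{lem:top}}
\State $\wh V_i\gets T_iV_i$, for a fresh CountSketch $T_i$ with $t$ rows.
\EndFor
\State $\wh A\gets A(T_1,\dots,T_q)$.
\EndProcedure
\State \textbf{Bicriteria:} minimize $\|\wh A-G(\wh V_1,\dots,\wh V_q)\|_F$
       over $G$, and return $G(V_1,\dots,V_q)$.
\State \textbf{Rank-$k$:} minimize
       $\|\wh A-\wh V_1X_1\otimes\cdots\otimes\wh V_qX_q\|_F$ over the $X_i$,
       and return the $V_iX_i$.
\end{algorithmic}
\end{algorithm}

\paragraph{Roadmap.}
Section~\ref{sec:notation} fixes notation, including that of
Algorithm~\ref{alg}. Section~\ref{sec:prelim} collects the standard tools.
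Section~\ref{sec:main} analyzes the reduction and derives both theorems.

\appendix

\section{Notation}\label{sec:notation}

We write $\wt O(f)$ for $f\log^{O(1)}f$. Constants, including the degree of
$\poly(\cdot)$, may depend on $q$. For a matrix $M$, $\|M\|_2$ is the spectral
norm and $\sigma_j(M)$ is the $j$-th largest singular value, taken to be zero
when $j$ exceeds the rank. The symbol $\preceq$ is the semidefinite order.

The flattening $X_{(i)}$ of a tensor $X$ is the matrix whose rows are indexed by
mode $i$ and whose columns are indexed by the other modes. It has the same
Frobenius norm as $X$. If $X$ is rank-$k$, then $X_{(i)}$ has rank at most $k$.
The Eckart--Young theorem therefore gives
\begin{equation}\label{eq:tail}
\sum_{j>k}\sigma_j^2(A_{(i)})\le\OPT\qquad\text{for every }i .
\end{equation}

For matrices $M_1,\dots,M_q$, the map $X\mapsto X(M_1,\dots,M_q)$ is the linear
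map sending $u_1\otimes\cdots\otimes u_q$ to
$M_1u_1\otimes\cdots\otimes M_qu_q$. It does not increase rank. It can be
applied one mode at a time, and the step for mode $i$ multiplies the $i$-th
flattening on the left by $M_i$. For matrices $U_1,\dots,U_q$ with $k$ columns,
$U_1\otimes\cdots\otimes U_q$ is the sum over $j\le k$ of the outer product of
their $j$-th columns.

\section{Preliminaries}\label{sec:prelim}

\subsection{CountSketch}

\begin{definition}
A CountSketch $S\in\R^{m\times N}$ has $j$-th column $\xi_je_{h(j)}$, where the
signs $\xi_j\in\{\pm1\}$ and the positions $h(j)\in\{1,\dots,m\}$ are uniform
and independent.
\end{definition}

\begin{lemma}\label{lem:cs}
Let $F:\R^d\to\R^{N\times p}$ be linear with
$\sum_{a=1}^d\|F(e_a)\|_F^2\le s$, and let $\theta>0$. Except with probability
$2s^2/(m\theta^2)$, a CountSketch $S\in\R^{m\times N}$ satisfies
\[
\bigl|\,\|SF(x)\|_F^2-\|F(x)\|_F^2\,\bigr|\le\theta\|x\|_2^2
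\qquad\text{for all }x\in\R^d .
\]
\end{lemma}

\begin{proof}
Write the $j$-th row of $F(x)$ as $(F_jx)^\top$, so that
$\sum_j\|F_j\|_F^2\le s$. Let $g_{jl}=(S^\top S)_{jl}$. Since $g_{jj}=1$, the
difference above equals $x^\top Dx$ with $D=2\sum_{j<l}g_{jl}F_j^\top F_l$. The
variables $g_{jl}=\xi_j\xi_l\mathbf 1[h(j)=h(l)]$ with $j<l$ are pairwise
orthogonal and have second moment $1/m$. Hence
\[
\E\|D\|_F^2=\frac4m\sum_{j<l}\|F_j^\top F_l\|_F^2\le\frac{2s^2}{m}.
\]
Now use Markov's inequality and $|x^\top Dx|\le\|D\|_F\|x\|_2^2$.
\end{proof}

\subsection{Leading singular directions}

Call a matrix $V$ with at most $r$ columns a \emph{leading basis} of $Y$ if its
columns are linearly independent and
\begin{equation}\label{eq:leading}
\|Y^\top x\|_2\le2\sigma_{r+1}(Y)
\qquad\text{for every unit vector $x$ with }V^\top x=0 .
\end{equation}
The top $r$ left singular vectors of $Y$ qualify. A reader who accepts the SVD
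as a primitive may skip the next lemma, whose only purpose is to keep all
arithmetic rational.

\begin{lemma}\label{lem:top}
Let $Y\in\R^{n\times m}$ and $1\le r^2\le m$. A leading basis $V$ can be found
with $n\poly(m)$ arithmetic operations and comparisons. If $Y$ has $O(L)$-bit
integer entries and $L\ge\log n$, then $V$ is an integer matrix and all numbers
involved have $L\poly(m)$ bits.
\end{lemma}

\begin{proof}
Let $W=Y(Y^\top Y)^m$. Pick columns $w_1,w_2,\dots$ of $W$ greedily, each at
maximum distance $d_j$ from the span of the earlier ones. Thus
$d_1\ge d_2\ge\cdots$. Let $V$ consist of the first $r$ picks, stopping earlier
if they span all columns. Squared distances are ratios of Gram determinants of
order at most $r+1$, which gives the bounds on cost and bit length.

Let $x$ be a unit vector with $V^\top x=0$. We claim that
$\|W^\top x\|_2\le4^m\sigma_{r+1}(W)$. This is trivial if $V$ spans all columns.
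Otherwise $d_{r+1}>0$, and Gram--Schmidt gives
$[w_1\cdots w_{r+1}]=Q\,\mathrm{diag}(d_j)(I-E)$, where $Q$ has orthonormal
columns and $E$ is strictly upper triangular. By the greedy rule the entries of
$E$ lie in $[-1,1]$, so $\|E\|_2\le r$ and
$\|(I-E)^{-1}\|_2\le\sum_{j=0}^rr^j\le(r+1)^r\le2^m$. Hence
$\sigma_{r+1}(W)\ge2^{-m}d_{r+1}$. Every column of $W$ is within $d_{r+1}$ of
the span of $V$, so $\|W^\top x\|_2\le\sqrt m\,d_{r+1}$, and the claim follows.

Finally, $WW^\top=(YY^\top)^{2m+1}$. Jensen's inequality in an eigenbasis of
$YY^\top$ gives
$\|Y^\top x\|_2^{2m+1}\le\|W^\top x\|_2\le4^m\sigma_{r+1}(Y)^{2m+1}$, which
implies \eqref{eq:leading}.
\end{proof}

\subsection{Polynomial optimization}

The following general result is used only for Theorem~\ref{thm:k}.

\begin{theorem}[{\cite[Section 14.2]{BPR06}, with \cite[Theorem 3]{SM16}}]
\label{thm:solver}
Let $f\in\mathbb Z[x_1,\dots,x_v]$ be nonnegative, of constant degree, with
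coefficients of at most $\tau$ bits. In $2^{O(v)}\wt O(\tau)$ time one can
compute
\begin{enumerate}
\item a point within distance $2^{-\tau}$ of a minimizer of $f$ on the ball
$\|x\|_2\le2^\rho$, for any given integer $0\le\rho\le\tau$;
\item a rational number in $[\mu,(1+2^{-\tau})\mu]$, where
$\mu=\inf_{x\in\R^v}f(x)$.
\end{enumerate}
\end{theorem}

In more detail, the global optimization algorithm of \cite{BPR06} makes
$2^{O(v)}$ arithmetic operations on integers of $2^{O(v)}\tau$ bits. It
describes the infimum and a minimizer through roots of integer polynomials of
degree $2^{O(v)}$ and that bit length. In particular $\mu=0$ or
$\mu\ge2^{-2^{O(v)}\tau}$. The algorithm of \cite{SM16} approximates such roots.

\section{Frobenius Norm Approximation by Projection}\label{sec:main}

Section~\ref{sec:project} shows that a small product space contains a good
solution, and Section~\ref{sec:reduce} shrinks the objective function.
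Sections~\ref{sec:bi} and~\ref{sec:k} prove the two main theorems. The
parameters $\eta,r,m,t$ are those of Algorithm~\ref{alg}. In particular
$r=O(k/\epsilon)$, and since $\eta\le\epsilon/8$,
\begin{equation}\label{eq:eta}
(1+\eta)^3/(1-\eta)\le1+\epsilon .
\end{equation}

\subsection{A small space with a $(1+\epsilon)$-approximate solution}
\label{sec:project}

\begin{lemma}\label{lem:project}
For all orthogonal projections $P_1,\dots,P_q$ and every rank-$k$ tensor $B$,
\[
\|A-B(P_1,\dots,P_q)\|_F^2\le\|A-B\|_F^2
+k\sum_{i=1}^q\|(I-P_i)A_{(i)}\|_2^2 .
\]
\end{lemma}

\begin{proof}
Projecting one mode leaves $B$ rank-$k$, so it suffices to bound the increase
caused by a single $P_i$. Put $R=(I-P_i)A_{(i)}$ and $R'=(I-P_i)B_{(i)}$. We
have the orthogonal decompositions
\[
A_{(i)}-P_iB_{(i)}=P_i(A_{(i)}-B_{(i)})+R,\qquad
A_{(i)}-B_{(i)}=P_i(A_{(i)}-B_{(i)})+(R-R').
\]
The increase is therefore $\|R\|_F^2-\|R-R'\|_F^2$. As $R'$ has rank at most
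$k$, the Eckart--Young theorem bounds this by
$\sum_{j\le k}\sigma_j^2(R)\le k\|R\|_2^2$.
\end{proof}

The next lemma shows that a sketch of $A_{(i)}$ yields a good projection. Set
$\lambda=\OPT/(r-k)$. The algorithm does not need to know this number.

\begin{lemma}\label{lem:range}
Fix $i$, and let $P_i$ be the orthogonal projection onto the column span of
$V_i$. Except with probability $1/(20q)$, we have
$\|(I-P_i)A_{(i)}\|_2^2\le17\lambda$.
\end{lemma}

\begin{proof}
Write $M=A_{(i)}$, $Y=Y_i$ and $\sigma_j=\sigma_j(M)$. By \eqref{eq:tail},
\[
\sigma_{r+1}^2\le\lambda
\qquad\text{and}\qquad
\sum_{j:\,\sigma_j>0}\frac{\sigma_j^2}{\sigma_j^2+\lambda}\le k+(r-k)=r .
\]
Let $H=MM^\top+\lambda I$. The sum above is $\|M^\top H^{-1/2}\|_F^2$, where we
use the pseudoinverse if $\lambda=0$. Apply Lemma~\ref{lem:cs} to
$F(x)=M^\top H^{-1/2}x$ with $s=r$ and $\theta=1/2$. It fails with probability
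at most $8r^2/m\le1/(20q)$. Substituting $H^{1/2}x$ for $x$ in its conclusion
gives $-\frac12H\preceq YY^\top-MM^\top\preceq\frac12H$, that is,
\[
YY^\top\preceq\tfrac32MM^\top+\tfrac12\lambda I
\qquad\text{and}\qquad
MM^\top\preceq2YY^\top+\lambda I .
\]
The first inequality gives $\sigma_{r+1}^2(Y)\le2\lambda$, by the
Courant--Fischer theorem. The second, with \eqref{eq:leading}, gives
$\|M^\top x\|_2^2\le8\sigma_{r+1}^2(Y)+\lambda\le17\lambda$ for every unit
vector $x$ with $V_i^\top x=0$.
\end{proof}

\subsection{Input sparsity reduction}\label{sec:reduce}

Let $\cV$ be the space of all tensors $G(V_1,\dots,V_q)$. It has dimension at
most $r^q$. Abbreviate $P(X)=X(P_1,\dots,P_q)$, which lies in $\cV$, and
$T(X)=X(T_1,\dots,T_q)$.

\begin{theorem}\label{thm:reduce}
\textsc{Reduce} takes $O(\nnz(A))+n\poly(k/\epsilon)$ arithmetic operations.
With probability at least $9/10$, both of the following hold.

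$\mathrm{(I)}$ $\|A-P(B)\|_F^2\le(1+\eta)\|A-B\|_F^2$ for every rank-$k$ tensor
$B$.

$\mathrm{(II)}$ $(1-\eta)\|X\|_F^2\le\|T(X)\|_F^2\le(1+\eta)\|X\|_F^2$ for every
$X\in\cV+\R A$.
\end{theorem}

\begin{proof}
Part (I). Except with probability $1/20$, Lemma~\ref{lem:range} holds in all
modes. Lemma~\ref{lem:project} then bounds the increase in error by
$17qk\lambda=\eta\OPT\le\eta\|A-B\|_F^2$.

Part (II). Fix $V_1,\dots,V_q$. Let $\cW_0=\cV+\R A$, and let $\cW_i$ be the
image of $\cW_{i-1}$ when $T_i$ is applied to mode $i$. The space $\cW_{i-1}$ is
independent of $T_i$ and has dimension $d\le2r^q$. Let $F$ be a linear isometry
from $\R^d$ onto the $i$-th flattenings of its elements. Apply
Lemma~\ref{lem:cs} with $s=d$ and $\theta=\eta/(2q)$. Except with probability
$32q^2r^{2q}/(t\eta^2)\le1/(20q)$, the map $T_i$ preserves squared norms on
$\cW_{i-1}$ up to a factor $1\pm\theta$. Take a union bound over $i$, and note
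that $(1-\theta)^q\ge1-\eta$ and $(1+\theta)^q\le1+\eta$.

\paragraph{Running time.}
Each nonzero entry of $A$ contributes to one entry of each $Y_i$ and to one
entry of $\wh A$. We draw only those columns of $S_i$ that meet a nonzero column
of $A_{(i)}$; a radix sort finds them in $O(\nnz(A)+n)$ time. Lemma~\ref{lem:top}
and the products $T_iV_i$ cost $n\poly(k/\epsilon)$.
\end{proof}

From now on assume (I) and (II). By \eqref{eq:eta} they imply that, for every
$C\in\cV$ and every rank-$k$ tensor $B$,
\begin{equation}\label{eq:transfer}
\|T(A-C)\|_F\le\|T(A-P(B))\|_F
\quad\Longrightarrow\quad
\|A-C\|_F^2\le(1+\epsilon)\|A-B\|_F^2 .
\end{equation}

\subsection{Bicriteria algorithm}\label{sec:bi}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Let $C=G(V_1,\dots,V_q)$ minimize
$\|T(A-C)\|_F=\|\wh A-G(\wh V_1,\dots,\wh V_q)\|_F$ over $\cV$. Since
$P(B)\in\cV$, the premise of \eqref{eq:transfer} holds for every rank-$k$ tensor
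$B$. Taking the infimum over $B$ gives $\|A-C\|_F^2\le(1+\epsilon)\OPT$. If
$v_{i,a}$ is the $a$-th column of $V_i$, then
\[
C=\sum_{a_1,\dots,a_{q-1}}v_{1,a_1}\otimes\cdots\otimes v_{q-1,a_{q-1}}
\otimes\Bigl(\sum_bG_{a_1,\dots,a_{q-1},b}\,v_{q,b}\Bigr),
\]
so $C$ has rank at most $r^{q-1}$. We output these factors.

\paragraph{Running time.}
Finding $G$ is a linear least squares problem with $t^q$ equations and at most
$r^q$ unknowns, so it takes $\poly(k/\epsilon)$ time. Writing the factors takes
$O(nr^q)$ time.
\end{proof}

\begin{remark}
If exact SVDs are allowed, the rank drops to $kr^{q-2}$, which is
$O(k^2/\epsilon)$ for $q=3$. We may assume $\cV\ne\{0\}$. By (II) we can then
change the bases $V_i$ so that each $\wh V_i$ has orthonormal columns. The
squared objective becomes $\|G-G_0\|_F^2$ plus a constant, where
$G_0=\wh A(\wh V_1^\top,\dots,\wh V_q^\top)$. Fixing the last $q-2$ indices cuts
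$G_0$ into at most $r^{q-2}$ matrices. Truncate each to rank $k$. The result is
optimal among all $G$ whose slices have rank at most $k$. These include the $G$
that represents $P(B)$, so \eqref{eq:transfer} still applies.
\end{remark}

\subsection{Rank-$k$ algorithm}\label{sec:k}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
After scaling $A$ by $2^L$ and doubling $L$, we may assume that $A$ has integer
entries. Call a quantity \emph{short} if it is at most $L\poly(k/\epsilon)$. By
Lemma~\ref{lem:top}, the entries of $V_i$, $\wh V_i$ and $\wh A$ are integers of
short bit length. For a tuple $X=(X_1,\dots,X_q)$ of matrices with $k$ columns,
let
\[
C(X)=V_1X_1\otimes\cdots\otimes V_qX_q,\qquad
f(X)=\|T(A-C(X))\|_F^2
=\|\wh A-\wh V_1X_1\otimes\cdots\otimes\wh V_qX_q\|_F^2 .
\]
Each $C(X)$ is a rank-$k$ tensor in $\cV$, and $P(B)$ has this form whenever $B$
is rank-$k$. The polynomial $f$ has degree at most $2q$, at most
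$qrk=O(k^2/\epsilon)$ variables, and integer coefficients of short bit length.

\emph{The number $Z$.} By (I) and (II), $\mu=\inf f$ satisfies
$(1-\eta)\OPT\le\mu\le(1+\eta)^2\OPT$. Use Theorem~\ref{thm:solver} to find
$\mu'\in[\mu,(1+\eta)\mu]$, and output $Z=\mu'/(1-\eta)$. By \eqref{eq:eta},
$\OPT\le Z\le(1+\epsilon)\OPT$.

\emph{The tensor.} Let $B^*$ attain $\OPT_L$. The factors of $P(B^*)$ are
projections of the factors of $B^*$, so they also have norm at most $2^L$. The
matrix $V_i^\top V_i$ is integral and positive definite, so its determinant is
at least $1$. Hence the least singular value of $V_i$ is at least
$\|V_i\|_2^{-r}$. It follows that $P(B^*)=C(X)$ for some $X$ in the ball of
radius $2^\rho$, where $\rho$ is a short integer computable from $L$ and the
$V_i$. Let $X^*$ minimize $f$ on this ball. Then \eqref{eq:transfer} gives
\[
\|A-C(X^*)\|_F^2\le(1+\epsilon)\OPT_L .
\]
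On the ball of radius $2^\rho+1$, the polynomial $\|A-C(X)\|_F^2$ is Lipschitz
with a constant whose logarithm is short. So for a short $\tau$, any $\wt X$
within $2^{-\tau}$ of $X^*$ has error at most $(1+\epsilon)\OPT_L+2^{-L}$. Find
such an $\wt X$ of short bit length by Theorem~\ref{thm:solver}, and output the
matrices $V_i\wt X_i$.

\paragraph{Running time.}
The two calls to Theorem~\ref{thm:solver} take $2^{O(k^2/\epsilon)}\wt O(L)$
time. The rest consists of $O(\nnz(A))$ additions of $O(L)$-bit integers and
$n\poly(k/\epsilon)$ operations on numbers of short bit length.
\end{proof}

\begin{remark}
The term $2^{-L}$ is due only to rounding $X^*$. If $\OPT>0$, then $\mu>0$, and
so $\OPT\ge2^{-2^{O(k^2/\epsilon)}L}$. We may multiply both $\rho$ and $\tau$ by
$2^{O(k^2/\epsilon)}$ without changing the time bound, provided the factors are
returned as pairs $(V_i,\wt X_i)$. This admits the larger factor norms of
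\cite[Theorem C.2]{SWZ19} and absorbs the rounding error into $\epsilon\OPT$.
\end{remark}

\end{document}
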